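\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Bnorm}[1]{\Bigl\Vert #1\Bigr\Vert}
\newcommand{\ot}{\otimes}
\newcommand{\co}{\colon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric dilations and amenability]{Isometric dilations and Dixmier's problem on $L^p$-spaces}
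\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22D12; Secondary 43A07, 47A20, 46B03, 46L52}
\keywords{Dilation, amenable group, bounded representation, similarity, renorming, noncommutative $L^p$-space}

\begin{abstract}
Let $1<p<\infty$. We show that a discrete group is amenable if and only if each of its bounded
representations on an $L^p$-space dilates into an isometric representation on an $L^p$-space, and
if and only if each of its bounded representations on a quotient of a subspace of $L^p$ is similar to
an isometric representation on a space of the same kind. This gives the converse of two theorems of
Arhancet, Fackler and Le Merdy and solves Dixmier's problem on $L^p$ for discrete groups.
The proof rests on a renorming theorem: if a quotient of a subspace of a
commutative or noncommutative $L^p$-space is isomorphic to a Hilbert space, then it has an equivalent
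Hilbert norm for which all its isometries are bounded by a constant depending only on $p$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 1.2]{AFLM17}, Arhancet, Fackler and Le Merdy proved that if $G$ is an amenable locally
compact group and $1<p<\infty$, then every bounded strongly continuous representation $\pi$ of $G$ on an
$L^p$-space dilates into an isometric representation on another $L^p$-space. They also proved
\cite[Corollary 6.6]{AFLM17} that $\pi$ is similar to an isometric representation on an $SQ_p$-space, that is, on a
quotient of a closed subspace of an $L^p$-space. For $p=2$, both statements amount to the
unitarization theorem of Day and Dixmier \cite{Day50,Dix50}. Our main result says that, whatever the value of $p$,
each of them fails for every non-amenable discrete group.

\begin{thm}\label{main}
Let $G$ be a discrete group and let $1<p<\infty$. The following conditions are equivalent.
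\begin{itemize}
\item[(i)] $G$ is amenable.
\item[(ii)] For every bounded representation $\pi\co G\to\B(L^p(\Omega))$, there are an isometric
representation $\pi'\co G\to\B(L^p(\Omega'))$ and bounded operators $J\co L^p(\Omega)\to L^p(\Omega')$ and
$Q\co L^p(\Omega')\to L^p(\Omega)$ such that
$$
\pi(g)=Q\pi'(g)J,\qquad\text{for all } g\in G.
$$
\item[(iii)] Every bounded representation of $G$ on an $SQ_p$-space is similar to an isometric
representation on an $SQ_p$-space.
\item[(iv)] Every bounded representation of $G$ on a Hilbert space is similar to an isometric representation
on a quotient of a closed subspace of a noncommutative $L^p$-space.
\end{itemize}
\end{thm}

For $p=2$, the implication `(iii)$\Rightarrow$(i)' is the problem raised by Dixmier in 1950. We refer to
\cite{Pis01} for its history and to \cite{EpM09,MO10,GGMT20} for partial results. It was recently solved for
discrete groups in \cite{OAI26}, so this case of Theorem \ref{main} is not new.
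For general $p$, groups satisfying (iii) were studied by Gerasimova and Thom \cite{GT19} under the name
\emph{$p$-isometrisable}. They showed that such a group contains no non-abelian free subgroup.
To our knowledge, it was not known for any $p\neq2$ whether (ii) or (iii) implies amenability.

The case $p\neq 2$ of (iii) is not a formal consequence of the case $p=2$. Every Hilbert space is an $SQ_p$-space,
so a representation which preserves no equivalent Hilbert norm might still preserve an equivalent $SQ_p$-norm.
Recall in this respect that a bounded representation of any group on a Hilbert space preserves some equivalent
uniformly convex norm \cite[Proposition 2.3]{BFGM07}. Moreover orthogonal complements are no longer available, and
the isometries of an $SQ_p$-space have no reason to come from isometries of the ambient $L^p$-space.
We overcome this by the following renorming theorem, which is proved in Section \ref{sec:renorming}.

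\begin{thm}\label{renorm}
For any $1<p<\infty$ there is a constant $c_p\geq1$ with the following property. Let $Z$ be a quotient of a closed
subspace of a noncommutative $L^p$-space, and assume that $Z$ is isomorphic to a Hilbert space. Then $Z$ has an equivalent
Hilbert norm $|\cdot|$ such that
$$
|Uz|\leq c_p|z|,\qquad\text{for all } z\in Z\text{ and all surjective linear isometries } U\co Z\to Z.
$$
\end{thm}

The point is that $c_p$ does not depend on the Banach--Mazur distance from $Z$ to a Hilbert space.
The proof uses changes of density in the sense of Maurey \cite{Mau74} (see \cite{LPX07} for the noncommutative case),
and the uniform convexity of the space of densities. As in \cite{BFGM07}, invariance is obtained by taking a supremum over the group.

To apply Theorem \ref{renorm}, a non-unitarizable representation is not enough. We need a bounded representation
which is not even similar to one bounded by $c_p$. Triangular representations associated with a
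single derivation, the usual source of non-unitarizable representations, are similar to representations with bound arbitrarily close to $1$.
In Section \ref{sec:representations} we construct, for any non-amenable discrete group, triangular representations of unbounded length
which have the required property. The construction builds on three earlier ideas. Assigning the edges of a sparse Cayley graph to their
endpoints belongs to the theory of Littlewood functions, see \cite{BF91,GGMT20}. Combining such an assignment with a random
matrix which behaves well on all small sets of generators is, as far as we know, due to \cite{OAI26}. Finally,
the similarity we use is modelled on the one of Pytlik and Szwarc for free groups \cite{PS86}.
No result of \cite{OAI26} or \cite{GT19} is used in the proofs.

Theorem \ref{main} is proved in Section \ref{sec:characterization}. There we also show that a
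Hilbert space representation of an arbitrary group is unitarizable as soon as it dilates into an isometric
representation on some $L^p(\Omega)$. For non-discrete locally compact groups, this reduces the converse of
\cite[Theorem 1.2]{AFLM17} to the case $p=2$. We do not settle the latter case.
Section \ref{sec:background} collects the background material.

\bigskip
Let us fix some notation. Banach spaces are complex, unless they are described as spaces of selfadjoint
elements. We write $\B(X)$ for the algebra of bounded operators on $X$, $p'$ for the conjugate exponent of $p$,
$\chi_A$ for the indicator function of a set $A$, and $|A|$ for its cardinality. The unit of a group is denoted by $e$.

\section{Preliminaries}\label{sec:background}

Let $\pi\co G\to\B(X)$ be a representation of a group $G$ on a Banach space $X$. We set
$\norm{\pi}=\sup_{g}\norm{\pi(g)}$. We call $\pi$ \emph{bounded} if $\norm{\pi}<\infty$ and \emph{isometric} if each
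$\pi(g)$ is an isometry. It is \emph{similar} to a representation $\rho\co G\to\B(Y)$ if
$\pi(\cdot)=S^{-1}\rho(\cdot)S$ for some isomorphism $S\co X\to Y$, and \emph{unitarizable} if it is similar to a unitary representation. It \emph{dilates into} $\rho$ if
$\pi(\cdot)=Q\rho(\cdot)J$ for some bounded operators $J\co X\to Y$ and $Q\co Y\to X$.
The next lemma is a special case of \cite[Proposition 2.4]{AFLM17}.

\begin{lemma}\label{compression}
Assume that $\pi$ dilates into an isometric representation $\rho$ on $Y$. Then there are $\rho$-invariant closed subspaces
$F\subset E\subset Y$ such that $\pi$ is similar to the isometric representation induced by $\rho$ on $E/F$.
\end{lemma}

\begin{proof}
Let $E$ be the closed span of the spaces $\rho(g)J(X)$, $g\in G$. The restriction of $Q$ to $E$ is onto, since $QJ=\Id$, and it
intertwines $\rho$ and $\pi$. Take $F$ to be its kernel.
\end{proof}

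For $1<p<\infty$, any Hilbert space is isometric to a complemented subspace of an $L^p$-space,
namely the closed span of a family of independent complex Gaussian variables. We will use this without further comment.

By a \emph{noncommutative $L^p$-space} we mean a space $L^p(M)$, where $M$ is a von Neumann algebra with a normal
semifinite faithful trace. This class contains the classical $L^p$-spaces, and the reader interested only in
these may take $M$ commutative throughout. We need the following facts, for which we refer to \cite{PX03}.
For $1<p<\infty$, the space $L^p(M)$ is uniformly convex and the trace identifies its dual with $L^{p'}(M)$, the pairing of two
positive elements being nonnegative. For $2\leq p<\infty$, the noncommutative Khintchine inequality \cite{LP86} provides a constant $\kappa_p\geq1$ such that
\begin{equation}\label{khintchine}
\E\Bnorm{\sum_i\varepsilon_if_i}_p^2\leq\kappa_p^2\,
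\max\Bigl\{\Bnorm{\sum_if_i^*f_i}_{p/2},\ \Bnorm{\sum_if_if_i^*}_{p/2}\Bigr\}
\end{equation}
for any finite family $(f_i)$ in $L^p(M)$, where the $\varepsilon_i$ are independent random signs.

Uniform convexity will be used in the following form.

\begin{lemma}\label{uc}
Let $\W$ be a uniformly convex space, let $\mu\geq0$, let $\eta>0$ and let $k\geq1$ be an integer. For any
small enough $\delta>0$, the following holds. If $w_1,\ldots,w_k\in\W$ satisfy
$$
\max_i\norm{w_i}\leq\mu+\delta\qquad\text{and}\qquad\Bnorm{\frac1k\sum_iw_i}\geq\mu-\delta,
$$
then $\norm{w_i-w_j}\leq\eta$ for all $i,j$.
\end{lemma}

\begin{proof}
This is obvious if $\mu=0$. Otherwise, the triangle inequality gives $\norm{\frac12(w_i+w_j)}\geq\mu-(k-1)\delta$ for $i\neq j$,
and we apply the definition of uniform convexity to $w_i/(\mu+\delta)$ and $w_j/(\mu+\delta)$.
\end{proof}

A \emph{form} on a Banach space $Z$ is a function $B(z)=\beta(z,z)$, where $\beta$ is a bounded positive semidefinite sesquilinear
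form on $Z$. Forms are ordered pointwise and we set
$$
\norm{B}=\sup\{B(z)\,:\,\norm{z}\leq1\}.
$$
By polarization and Tychonoff's theorem, the set of all forms with $\norm{B}\leq a$ is compact for the topology of pointwise convergence.
If $g$ is a surjective linear isometry of $Z$, we define the form $B\cdot g$ by
$$
(B\cdot g)(z)=B(gz),\qquad z\in Z.
$$
This is a right action which preserves the order and the norm.

\section{Hilbertian renormings of quotients of subspaces of $L^p$}\label{sec:renorming}

Until the proof of Theorem \ref{renorm}, we fix $2<p<\infty$ and closed subspaces $F\subset E\subset L^p(M)$. We let $Z=E/F$, we let $q\co E\to Z$
be the quotient map and we write $\kappa=\kappa_p$. We let $G$ be the group of all surjective linear isometries of $Z$. We emphasize that $G$ is not assumed to act on $E$.

Let $s$ be the conjugate exponent of $p/2$ and consider the real Banach spaces
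$$
\V=L^{p/2}(M)_{\rm sa}\oplus_{p/2}L^{p/2}(M)_{\rm sa}\qquad\text{and}\qquad
\W=\V^*=L^s(M)_{\rm sa}\oplus_sL^s(M)_{\rm sa}
$$
of pairs of selfadjoint elements, with the componentwise order. Since $1<s<\infty$, the space $\W$ is uniformly convex.
For $w=(w_1,w_2)\in\W$ we put $|w|=(|w_1|,|w_2|)$. Then $|w|$ belongs to the positive cone $\W_+$, it has the same norm as $w$, and $w\leq|w|$.
For $f\in L^p(M)$ we set
$$
\sigma(f)=(f^*f,ff^*)\in\V_+,
$$
so that $\norm{\sigma(f)}\leq2\norm{f}_p^2$. With any $w\in\W_+$ we associate the function
$$
\widehat w(z)=\inf\bigl\{\langle w,\sigma(f)\rangle\,:\,f\in E,\ q(f)=z\bigr\},\qquad z\in Z.
$$
Thus a form $B$ on $Z$ satisfies $B\leq\widehat w$ if and only if
\begin{equation}\label{control}
B(q(f))\leq\langle w,\sigma(f)\rangle,\qquad\text{for all } f\in E.
\end{equation}
This condition is preserved if we increase $w$, and if we take convex combinations of pairs $(B,w)$.
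Part (b) of the next lemma is the usual change of density argument.

\begin{lemma}\label{weights}
\
\begin{itemize}
\item[(a)] For any $w\in\W_+$, the function $\widehat w$ is a form on $Z$ and $\norm{\widehat w}\leq2\norm{w}$.
\item[(b)] For any form $B$ on $Z$, there is $w\in\W_+$ such that $B\leq\widehat w$ and $\norm{w}\leq\kappa^2\norm{B}$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $f\mapsto\langle w,\sigma(f)\rangle^{1/2}$ is a Hilbertian seminorm on $E$, and a quotient of a Hilbertian seminorm is Hilbertian.
Together with the estimate on $\norm{\sigma(f)}$, this gives (a).

To prove (b), we may assume that $a=\kappa^2\norm{B}$ is not zero. For any finite family $(f_i)$ in $E$, (\ref{khintchine}) yields
$$
\sum_iB(q(f_i))=\E\,B\Bigl(q\Bigl(\sum_i\varepsilon_if_i\Bigr)\Bigr)
\leq\norm{B}\ \E\Bnorm{\sum_i\varepsilon_if_i}_p^2\leq a\Bnorm{\sum_i\sigma(f_i)}_\V.
$$
Hence the convex set
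$$
\mathcal C=\Bigl\{\sum_i\sigma(f_i)\,:\,f_i\in E,\ \sum_iB(q(f_i))=1\Bigr\}\subset\V_+
$$
does not meet the open ball of $\V$ with center $0$ and radius $1/a$. By the Hahn--Banach theorem, there is $w\in\W$ such that $\norm{w}=a$ and
$\langle w,v\rangle\geq1$ for all $v\in\mathcal C$. Replacing $w$ by $|w|$, we may assume that $w\in\W_+$. Then (\ref{control}) follows by homogeneity.
\end{proof}

We now come to the key step. In general, the orbit of a form of norm one is not dominated by a single form of controlled norm:
think of $B(z)=|z_1|^2$ on $\ell^p_n$. The next result says that any invariant compact convex set contains a form whose orbit is so dominated.

\begin{prop}\label{domination}
Let $a>0$ and let $\K$ be a nonempty convex set of forms on $Z$, all of norm at most $a$. Assume that $\K$ is $G$-invariant and closed under pointwise
convergence. Then there exist $B\in\K$ and a form $C$ such that
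$$
\norm{C}\leq2\kappa^2a\qquad\text{and}\qquad B\cdot g\leq C,\quad\text{for all } g\in G.
$$
\end{prop}

\begin{proof}
For any form $B$, we set
$$
\varphi(B)=\inf\bigl\{\norm{w}\,:\,w\in\W_+,\ B\leq\widehat w\bigr\}
\qquad\text{and}\qquad
\Phi(B)=\sup_{g\in G}\varphi(B\cdot g).
$$
By Lemma \ref{weights} (b), we have $\Phi(B)\leq\kappa^2\norm{B}$. Hence $\mu=\inf\{\Phi(B):B\in\K\}$ satisfies $\mu\leq\kappa^2a$.

Let $\Lambda\subset G$ be a finite set containing $e$ and let $0<\eta\leq 1$. Let $\delta\in(0,\eta]$ be given by Lemma \ref{uc}
for $\mu$, $\eta/|\Lambda|$ and $k=|\Lambda|$. Choose $B\in\K$ such that $\Phi(B)<\mu+\delta$. The average
$$
\overline B=\frac1{|\Lambda|}\sum_{h\in\Lambda}B\cdot h
$$
belongs to $\K$. Therefore $\Phi(\overline B)\geq\mu$, and there is $g\in G$ such that
\begin{equation}\label{far}
\varphi(\overline B\cdot g)>\mu-\delta.
\end{equation}
On the other hand $\varphi(B\cdot hg)\leq\Phi(B)$ for any $h\in\Lambda$. So we can find $w_h\in\W_+$ with
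$$
B\cdot hg\leq\widehat{w_h}\qquad\text{and}\qquad\norm{w_h}<\mu+\delta.
$$
The average of the $w_h$ satisfies (\ref{control}) for the form $\overline B\cdot g$. By (\ref{far}), its norm exceeds $\mu-\delta$.
Lemma \ref{uc} now gives $\norm{w_h-w_e}\leq\eta/|\Lambda|$ for all $h\in\Lambda$. Consequently
$$
w=w_e+\sum_{h\in\Lambda}|w_h-w_e|
$$
satisfies $\norm{w}\leq\mu+2\eta$ and $w\geq w_h$ for all $h\in\Lambda$. Let $C=\widehat w\cdot g^{-1}$. Using Lemma \ref{weights} (a), we obtain
\begin{equation}\label{approx}
\norm{C}\leq2\kappa^2a+4\eta\qquad\text{and}\qquad B\cdot h\leq C,\quad\text{for all } h\in\Lambda.
\end{equation}

We have thus attached to each pair $(\Lambda,\eta)$ a pair of forms $(B,C)$ satisfying (\ref{approx}), with $B\in\K$.
As $\Lambda$ increases to $G$ and $\eta$ decreases to $0$, this net has a cluster point for the topology of pointwise convergence.
Any such cluster point has the required properties.
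\end{proof}

\begin{proof}[Proof of Theorem \ref{renorm}]
If $p=2$, then $Z$ is a Hilbert space and there is nothing to prove.

Assume that $p>2$ and let $b=2\kappa^2$. Since $Z$ is isomorphic to a Hilbert space, there is $\alpha>0$ such that the set
$$
\K_0=\bigl\{B\text{ form on } Z\,:\,\alpha\norm{z}^2\leq B(z)\leq\norm{z}^2\text{ for all } z\in Z\bigr\}
$$
is nonempty. We construct by induction sets $\K_j$ which satisfy the assumptions of Proposition \ref{domination} with $a=b^j$, together with forms $B_j\in\K_j$.
The set $\K_0$ satisfies these assumptions. Given $\K_j$, Proposition \ref{domination} provides $B_j\in\K_j$ such that
$$
\K_{j+1}=\bigl\{C\text{ form on } Z\,:\,\norm{C}\leq b^{j+1}\text{ and } B_j\cdot g\leq C\text{ for all } g\in G\bigr\}
$$
is nonempty. This set is convex, closed and $G$-invariant, so the induction continues. By construction,
$$
\norm{B_j}\leq b^j\qquad\text{and}\qquad B_j\cdot g\leq B_{j+1},\qquad\text{for all } j\geq0,\ g\in G.
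$$
We may therefore define
$$
B=\sum_{j=0}^\infty(2b)^{-j}B_j.
$$
This form satisfies $\alpha\norm{z}^2\leq B(z)\leq2\norm{z}^2$ for all $z\in Z$, and for any $g\in G$,
$$
B\cdot g\leq\sum_{j=0}^\infty(2b)^{-j}B_{j+1}\leq2b\,B.
$$
Thus $|z|=B(z)^{1/2}$ is an equivalent Hilbert norm with the required property, for $c_p=\sqrt{2b}=2\kappa_p$.

Finally assume that $p<2$ and write $Z=E/F$, with $F\subset E\subset L^p(M)$. Then $Z^*=F^\perp/E^\perp$ is a quotient of a subspace of $L^{p'}(M)$,
and the adjoint of a surjective isometry is a surjective isometry. We apply the previous case to $Z^*$ and equip $Z$ with the dual Hilbert norm.
This gives the result with $c_p=2\kappa_{p'}$.
\end{proof}

\begin{cor}\label{reduction}
Let $1<p<\infty$ and let $\pi$ be a representation of an arbitrary group on a Hilbert space $H$. Assume that $\pi$ is similar to an isometric
representation on a quotient of a closed subspace of a noncommutative $L^p$-space. Then $\pi$ is similar to a representation $\widetilde\pi$
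on a Hilbert space such that $\norm{\widetilde\pi}\leq c_p$.
\end{cor}

\section{Representations of non-amenable groups}\label{sec:representations}

Throughout this section, $G$ is a non-amenable discrete group. Our goal is to contradict the conclusion of Corollary \ref{reduction}, by means of the following.

\begin{thm}\label{large}
For any $t>1$, there is a representation $\pi$ of $G$ on a Hilbert space such that $\norm{\pi}\leq t+2$ and
any Hilbert space representation $\widetilde\pi$ similar to $\pi$ satisfies $\norm{\widetilde\pi}\geq t$.
\end{thm}

We need two lemmas. Given $g_1,\ldots,g_n\in G$, not necessarily distinct, we consider the set
$$
\Ed=G\times\{1,\ldots,n\}
$$
and we regard $(x,i)\in\Ed$ as an edge which starts at $x$ and ends at $xg_i$. The group acts on $\Ed$ by $g(x,i)=(gx,i)$.
The first lemma is the only place where non-amenability is used.

\begin{lemma}\label{sparse}
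For any $\varepsilon>0$, there exist integers $n\geq2$ and $r\geq1$ with $r\log n\leq\varepsilon n$, elements $g_1,\ldots,g_n\in G$ and a set $O\subset\Ed$ such that,
for every $x\in G$:
\begin{itemize}
\item[(a)] at most $r$ edges of $O$ start at $x$;
\item[(b)] at most $r$ edges of $\Ed\setminus O$ end at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda$ denote the right regular representation, given by $(\lambda(g)\xi)(x)=\xi(xg)$ for $\xi\in\ell^2(G)$.
By Kesten's theorem \cite{Kes59}, applied to a non-amenable finitely generated subgroup of $G$, there is a finite set $\Sigma\subset G$ such that
$$
\theta=\frac1{|\Sigma|}\Bnorm{\sum_{g\in\Sigma}\lambda(g)}<1.
$$
In particular $|\Sigma|\geq2$. For an integer $m\geq1$, let $n=|\Sigma|^m$, let $g_1,\ldots,g_n$ be the list of all products of $m$ elements of $\Sigma$, with repetitions,
and let $r=\lceil\theta^mn\rceil$. Then $\norm{\sum_i\lambda(g_i)}\leq r$, and $r\log n\leq\varepsilon n$ if $m$ is large enough.

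Let $\mathcal F\subset\Ed$ be finite. Let $A$ be the set of its starting points and let $A'$ be the set of its endpoints. Then
\begin{equation}\label{hall}
|\mathcal F|\leq\Bigl\langle\sum_i\lambda(g_i)\chi_{A'},\chi_A\Bigr\rangle\leq r\sqrt{|A|\,|A'|}\leq r\bigl(|A|+|A'|\bigr).
\end{equation}
Provide each element of $G$ with $r$ outgoing slots and $r$ incoming slots. Allow an edge to use an outgoing slot at its starting point or an incoming slot at its endpoint.
Each edge has finitely many allowed slots and (\ref{hall}) is the marriage condition. By Hall's theorem for infinite families of finite sets \cite{Hal48}, we can give distinct
allowed slots to all edges. We let $O$ be the set of edges which receive an outgoing slot.
\end{proof}

We let $(e_i)_{1\leq i\leq n}$ be the canonical basis of $\C^n$. For $I\subset\{1,\ldots,n\}$, we let $p_I$ be the orthogonal projection onto the span of $\{e_i:i\in I\}$.

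\begin{lemma}\label{unitary}
For any $0<\eta<1$, there is $\varepsilon>0$ with the following property. If $n\geq2$ and $r\geq 1$ satisfy $r\log n\leq\varepsilon n$, then there is a unitary $u$ on $\C^n$ such that
$$
\norm{p_I\,u\,p_{I'}}\leq\eta,\qquad\text{whenever } |I|\leq r\text{ and } |I'|\leq r.
$$
\end{lemma}

\begin{proof}
For small $\varepsilon$ we have $r\leq n$, and it suffices to consider sets of cardinality $r$. For each such $I$, choose a $\frac14$-net of the unit sphere of $p_I(\C^n)$ with at most $9^{2r}$ points.
The union $\mathcal N$ of these nets has at most $(81n)^r$ points. Let $u$ be distributed according to the Haar measure of the unitary group. For unit vectors $\xi,\zeta\in\C^n$,
$$
\mathbb P\bigl(|\langle u\xi,\zeta\rangle|>\tfrac\eta2\bigr)=\bigl(1-\tfrac{\eta^2}4\bigr)^{n-1}\leq e^{-\eta^2n/8}.
$$
If $\varepsilon$ is small enough, then $(81n)^{2r}e^{-\eta^2n/8}<1$. Hence some $u$ satisfies $|\langle u\xi,\zeta\rangle|\leq\frac\eta2$ for all $\xi,\zeta\in\mathcal N$. For this $u$, approximation by points of the nets gives
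$\norm{p_Iup_{I'}}\leq\frac\eta2+\frac12\norm{p_Iup_{I'}}$, and the result follows.
\end{proof}

\begin{prop}\label{chain}
Let $t>1$ and let $N\geq1$ be an integer. There is a representation $\pi_N$ of $G$ on a Hilbert space $\HH_N$, with $\norm{\pi_N}\leq t+2$, which has the following property.
If $c,K\geq1$ and $|\cdot|$ is a Hilbert norm on $\HH_N$ such that
\begin{equation}\label{newnorm}
\norm{\xi}\leq|\xi|\leq K\norm{\xi}\quad\text{and}\quad|\pi_N(g)\xi|\leq c|\xi|,\qquad\text{for all }\xi\in\HH_N,\ g\in G,
\end{equation}
then $K\geq\frac12(t/c)^N$.
\end{prop}

\begin{proof}
Choose $0<\eta<1$ such that
\begin{equation}\label{eta}
2\eta N^2t^N(t+2)^{N-1}\leq\tfrac14.
\end{equation}
Then apply Lemmas \ref{sparse} and \ref{unitary} with a sufficiently small $\varepsilon$. We obtain $n$, $r$, $g_1,\ldots,g_n$, $O$ and $u$ as in these lemmas, such that moreover
\begin{equation}\label{ratio}
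2N\sqrt{r/n}\leq\tfrac14.
\end{equation}

\smallskip
We start with the construction of $\pi_N$. Let $H=\ell^2(\Ed)=\ell^2(G)\ot\C^n$ and let $\rho$ be the unitary representation given by $\rho(g)(\delta_x\ot e_i)=\delta_{gx}\ot e_i$. Define unitaries $T_0$ and $T$ on $H$ by
$$
T_0(\delta_x\ot e_i)=\delta_{xg_i}\ot e_i\qquad\text{and}\qquad T=(\Id\ot u)T_0.
$$
They commute with $\rho$. Let $P$ be the orthogonal projection onto $\ell^2(O)$. Then $P_g=\rho(g)P\rho(g)^{-1}$ is the projection onto $\ell^2(gO)$.

Fix $g\in G$. By Lemma \ref{sparse} (a), we have $P=\bigoplus_{x\in G}p_{I_x}$ with $|I_x|\leq r$. The set $gO$ satisfies Lemma \ref{sparse} (b) as well. Hence
$T_0(\Id-P_g)T_0^{-1}=\bigoplus_{x\in G}p_{I'_x}$ with $|I'_x|\leq r$. It follows that
\begin{equation}\label{key}
\norm{PT(\Id-P_g)}=\sup_{x\in G}\norm{p_{I_x}u\,p_{I'_x}}\leq\eta,\qquad\text{for all } g\in G.
\end{equation}
We set $A=TP$ and
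$$
D(g)=A\rho(g)-\rho(g)A=T(P-P_g)\rho(g).
$$
Clearly $\norm{A}\leq1$ and $\norm{D(g)}\leq1$. Writing $P-P_g=(\Id-P_g)-(\Id-P_e)$ and applying (\ref{key}) twice, we obtain
\begin{equation}\label{AD}
\norm{AD(g)}\leq2\eta,\qquad\text{for all } g\in G.
\end{equation}

Let $\HH_N=H\ot\C^{N+1}$. Let $(f_j)_{0\leq j\leq N}$ be the canonical basis of $\C^{N+1}$ and let $\tau$ be the shift defined by $\tau f_j=f_{j+1}$ for $j<N$ and $\tau f_N=0$. The operator
$L=\Id-tA\ot\tau$ is invertible, with inverse $\sum_{l=0}^Nt^lA^l\ot\tau^l$. We define
$$
\pi_N(g)=L^{-1}\bigl(\rho(g)\ot\Id\bigr)L,\qquad g\in G.
$$
This is a representation of $G$. Since $(\rho(g)\ot\Id)L=L(\rho(g)\ot\Id)+tD(g)\ot\tau$, we have $\pi_N(g)=M(g)+R(g)$, where
$$
M(g)=\rho(g)\ot\Id+tD(g)\ot\tau\qquad\text{and}\qquad R(g)=\sum_{l=1}^{N-1}t^{l+1}A^lD(g)\ot\tau^{l+1}.
$$
By (\ref{AD}) and (\ref{eta}),
\begin{equation}\label{rest}
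\norm{M(g)}\leq t+1\qquad\text{and}\qquad\norm{R(g)}\leq2\eta Nt^N\leq1.
\end{equation}
In particular $\norm{\pi_N}\leq t+2$.

\smallskip
We now turn to the lower estimate. Let $X$ be any Hilbert space. We equip the space of linear maps $v\co\C^n\to X$ with the Hilbert--Schmidt norm $\norm{v}_2$.
For any function $\beta\co G\to\B(X)$, we define a linear operator $\Psi_\beta$ on this space by
$$
\Psi_\beta(v)(ue_i)=\beta(g_i^{-1})\,v(e_i),\qquad1\leq i\leq n.
$$
Since $(e_i)$ and $(ue_i)$ are both orthonormal bases, we have
\begin{equation}\label{Psi}
\norm{\Psi_\beta(v)}_2\leq\Bigl(\sup_{g\in G}\norm{\beta(g)}\Bigr)\norm{v}_2.
\end{equation}
Note that $\Psi_\beta$ depends linearly on $\beta$ and that its definition does not involve the norm of $X$.

Let $\iota\co\C^n\to H$ be the isometry given by $\iota(\xi)=\delta_e\ot\xi$. For any $i$, we have
$$
D(g_i^{-1})\iota(e_i)=T\bigl(P-P_{g_i^{-1}}\bigr)\bigl(\delta_{g_i^{-1}}\ot e_i\bigr)
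=\bigl(\chi_O(g_i^{-1},i)-\chi_O(e,i)\bigr)\,\iota(ue_i).
$$
Consequently
$$
\bigl(\iota-\Psi_D(\iota)\bigr)(ue_i)=\bigl(\chi_{\Ed\setminus O}(g_i^{-1},i)+\chi_O(e,i)\bigr)\,\iota(ue_i).
$$
The edges $(g_i^{-1},i)$ end at $e$ and the edges $(e,i)$ start at $e$. By Lemma \ref{sparse}, each of the two indicator functions above is therefore nonzero for at most $r$ indices $i$.
Thus $\norm{\iota-\Psi_D(\iota)}_2\leq2\sqrt r$. By (\ref{Psi}), $\Psi_D$ is a contraction. Using (\ref{ratio}) and $\norm{\iota}_2=\sqrt n$, we deduce that
\begin{equation}\label{DN}
\norm{\Psi_D^N(\iota)}_2\geq\sqrt n-2N\sqrt r\geq\tfrac34\sqrt n.
\end{equation}

Let $v_0\co\C^n\to\HH_N$ be given by $v_0(\xi)=\iota(\xi)\ot f_0$. We have $\Psi_M=\Psi_{\rho\ot\Id}+t\Psi_{D\ot\tau}$. In the expansion of $\Psi_M^N(v_0)$, the only term with a
component along $f_N$ is the one in which $t\Psi_{D\ot\tau}$ is chosen $N$ times. That component is $t^N\Psi_D^N(\iota)$. Hence $\norm{\Psi_M^N(v_0)}_2\geq\frac34t^N\sqrt n$, by (\ref{DN}).
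Furthermore (\ref{rest}), (\ref{Psi}) and (\ref{eta}) imply that
$$
\norm{\Psi_{\pi_N}^N-\Psi_M^N}\leq N(t+2)^{N-1}\norm{\Psi_R}\leq\tfrac14.
$$
Altogether,
\begin{equation}\label{lower}
\norm{\Psi_{\pi_N}^N(v_0)}_2\geq\tfrac12\,t^N\sqrt n.
\end{equation}

Finally assume (\ref{newnorm}), and let $|v|_2$ denote the Hilbert--Schmidt norm of a map $v\co\C^n\to(\HH_N,|\cdot|)$. Applying (\ref{Psi}) with $X=(\HH_N,|\cdot|)$, we find
$$
\norm{\Psi_{\pi_N}^N(v_0)}_2\leq|\Psi_{\pi_N}^N(v_0)|_2\leq c^N|v_0|_2\leq c^NK\sqrt n.
$$
Comparing with (\ref{lower}) yields the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $\pi=\bigoplus_{N\geq1}\pi_N$, acting on the Hilbertian sum $\HH$ of the spaces $\HH_N$. Then $\norm{\pi}\leq t+2$. Assume that $\pi$ is similar to a Hilbert space
representation $\widetilde\pi$, with $c=\norm{\widetilde\pi}<\infty$. The similarity provides a constant $K\geq1$ and a Hilbert norm on $\HH$ whose restriction to each $\HH_N$ satisfies (\ref{newnorm}).
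By Proposition \ref{chain}, $(t/c)^N\leq2K$ for all $N\geq1$. Hence $c\geq t$.
\end{proof}

\section{Characterization results}\label{sec:characterization}

We first combine the last two sections. This gives a counterexample whose bound does not depend on the group.

\begin{thm}\label{counter}
Let $G$ be a non-amenable discrete group and let $1<p<\infty$. There is a representation $\pi$ of $G$ on a Hilbert space, with $\norm{\pi}\leq c_p+3$, which is not similar to any isometric
representation on a quotient of a closed subspace of a noncommutative $L^p$-space. In particular, $\pi$ does not dilate into an isometric representation on a noncommutative $L^p$-space.
\end{thm}

\begin{proof}
Let $\pi$ be given by Theorem \ref{large} with $t=c_p+1$. The first assertion follows from Corollary \ref{reduction}, and the second one then follows from Lemma \ref{compression}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
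The implication `(i)$\Rightarrow$(ii)' is \cite[Theorem 1.2]{AFLM17}.

Assume (i) and let $\pi$ be a bounded representation on an $SQ_p$-space $X$. Since $X$ is reflexive, \cite[Theorem 6.5]{AFLM17} asserts that $\pi$ is similar to an isometric representation
on a quotient of a subspace of an ultraproduct of spaces of the form $L^p(\Omega_j;X)$. The class of $SQ_p$-spaces is stable under all these operations, hence (iii) holds.

The implication `(iii)$\Rightarrow$(iv)' is clear, since Hilbert spaces are $SQ_p$-spaces.

Assume (ii) and let $\pi$ be a bounded representation on a Hilbert space $H$. Write $L^p(\Omega)=H\oplus Y$ for a suitable measure space $\Omega$ and a closed subspace $Y$.
Then $\pi\oplus\Id_Y$ dilates into an isometric representation on an $L^p$-space. Composing with the inclusion of $H$ and the projection onto $H$, we see that $\pi$ has the same property.
By Lemma \ref{compression}, this proves (iv).

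Finally `(iv)$\Rightarrow$(i)' follows from Theorem \ref{counter}.
\end{proof}

\begin{remark}
(1) If $G$ is countable, then the Hilbert space of Theorem \ref{counter} is separable. In this case it suffices to require (ii) for representations on $L^p(0,1)$.

\smallskip
(2) The range $1<p<\infty$ is optimal for (iii). Indeed a bounded representation $\pi$ of any group is isometric for the equivalent norm $\sup_g\norm{\pi(g)x}$, and any Banach space is both
a quotient of an $L^1$-space and a subspace of an $L^\infty$-space.
\end{remark}

When the isometries are induced by isometries of a classical $L^p$-space, the constant $c_p$ of Corollary \ref{reduction} can be replaced by $1$.

\begin{thm}\label{rigid}
Let $1<p<\infty$ and let $\pi$ be a representation of an arbitrary group $G$ on a Hilbert space. If $\pi$ dilates into an isometric representation on a space $L^p(\Omega)$, then $\pi$ is unitarizable.
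\end{thm}

\begin{proof}
Write $\pi(\cdot)=Q\rho(\cdot)J$, with $\rho$ isometric. If $p=2$, the result is Lemma \ref{compression}. Since $\pi(g^{-1})^*=J^*\rho(g^{-1})^*Q^*$, the case $p<2$ follows from the case $p>2$. So we assume that $p>2$.

By Lemma \ref{compression}, we may replace $\pi$ by the representation induced by $\rho$ on $Z=E/F$, where $F\subset E\subset L^p(\Omega)$ are $\rho$-invariant and $Z$ is isomorphic to a Hilbert space.
We use the notation of Section \ref{sec:renorming}; here $\sigma(f)=(|f|^2,|f|^2)$. Applying Lemma \ref{weights} (b) to a form which dominates the square of the norm of $Z$, we see that the closed convex set
$$
\mathcal D=\bigl\{w\in\W_+\,:\,\norm{q(f)}^2\leq\langle w,\sigma(f)\rangle\text{ for all } f\in E\bigr\}
$$
is nonempty. Since $\W$ is uniformly convex, $\mathcal D$ has a unique element $w$ of minimal norm.

Let $g\in G$. By Lamperti's theorem \cite{Lam58}, there is a positive isometry of $L^{p/2}(\Omega)$ which maps $|f|^2$ to $|\rho(g)f|^2$ for every $f\in L^p(\Omega)$.
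Letting it act on both coordinates, we obtain a positive isometry $\Theta_g\co\V\to\V$ such that $\Theta_g\sigma(f)=\sigma(\rho(g)f)$. Since $\norm{q(\rho(g)f)}=\norm{q(f)}$ for $f\in E$, the contraction
$\Theta_g^*$ maps $\mathcal D$ into itself. By uniqueness, $\Theta_g^*w=w$, that is,
$$
\langle w,\sigma(\rho(g)f)\rangle=\langle w,\sigma(f)\rangle,\qquad\text{for all } f\in E.
$$
Hence the form $\widehat w$ is $\pi$-invariant. Moreover $\norm{z}^2\leq\widehat w(z)\leq2\norm{w}\norm{z}^2$ for all $z\in Z$. Thus $\pi$ is unitary for the equivalent Hilbert norm $\widehat w^{\,1/2}$.
\end{proof}

Arguing as in the proof of `(ii)$\Rightarrow$(iv)' above, we deduce the following.

\begin{cor}\label{lc}
Let $G$ be a locally compact group and let $1<p<\infty$. Assume that each bounded strongly continuous representation of $G$ on an $L^p$-space dilates into an isometric
representation on an $L^p$-space. Then each bounded strongly continuous representation of $G$ on a Hilbert space is unitarizable.
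\end{cor}

For instance, $SL_2(\R)$ has non-unitarizable bounded representations \cite{EM55}, so the conclusion of \cite[Theorem 1.2]{AFLM17} fails for this group for every $1<p<\infty$.

\begin{remark}
Discreteness is used only in Section \ref{sec:representations}, and we do not know whether Theorem \ref{main} extends to all locally compact groups. By Corollary \ref{lc}, the equivalence of (i) and (ii) would
follow for all $p$ from a positive solution to Dixmier's problem for these groups. Likewise, by Corollary \ref{reduction}, the whole theorem holds for strongly continuous representations of any locally compact group which satisfies the conclusion of
Theorem \ref{large} with $\pi$ strongly continuous.
\end{remark}

\end{document}
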